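\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.65cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[The Schr\"odinger-Bopp-Podolsky system by direct minimization]{The nonlinear Schr\"odinger-Bopp-Podolsky system:\\ solutions by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of d'Avenia and Siciliano on the system
\[
\begin{cases}
-\Delta u+\omega u+q^2\phi u=|u|^{p-2}u\\
-\Delta\phi+a^2\Delta^2\phi=4\pi u^2
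\end{cases}
\hbox{ in }\R^3 .
\]
They state that a nontrivial solution exists for $p\in(2,6)$ and small $q$, and for $p\in(3,6)$ and every $q$, and they describe the limit $a\to0$. Both existence results come from minimizing a coercive, weakly lower semicontinuous functional over the radial functions of unit $L^p$ norm. The proof uses no Palais-Smale sequence, deformation argument, Poho\v zaev identity or fundamental solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Schr\"odinger-Bopp-Podolsky system
\begin{equation}\label{SBP}
\begin{cases}
-\Delta u+\omega u+q^2\phi u=|u|^{p-2}u\\
-\Delta\phi+a^2\Delta^2\phi=4\pi u^2
\end{cases}
\hbox{ in }\R^3,
\end{equation}
with real unknowns $u,\phi$ and parameters $a,\omega>0$, $q\neq0$, $p\in(2,6)$.

The system describes a charged standing wave that interacts with its own electrostatic field in the electrodynamics of Bopp \cite{Bopp} and Podolsky \cite{Pod}. In that theory the fourth order term gives a point charge finite energy. For $a=0$ one is back to Maxwell's theory and to the Schr\"odinger-Poisson system
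\begin{equation}\label{SP}
\begin{cases}
-\Delta u+\omega u+q^2\phi u=|u|^{p-2}u\\
-\Delta\phi=4\pi u^2
\end{cases}
\hbox{ in }\R^3.
\end{equation}

Let $D^{1,2}$ and $\D$ be the completions of $C_c^\infty(\R^3)$ for the Hilbert norms $\|\nabla\phi\|_2$ and
\[
\|\phi\|_{\D}=\big(\|\nabla\phi\|_2^2+a^2\|\Delta\phi\|_2^2\big)^{1/2},
\]
so that $\D\subset D^{1,2}\subset L^6$. A \emph{solution} of \eqref{SBP} is a pair $(u,\phi)\in H^1\times\D$ such that
\begin{align}
\int\nabla u\nabla v+\omega\int uv+q^2\int\phi uv&=\int|u|^{p-2}uv&&\hbox{for all }v\in H^1,\label{weak1}\\
\int\nabla\phi\nabla\xi+a^2\int\Delta\phi\Delta\xi&=4\pi\int u^2\xi&&\hbox{for all }\xi\in\D.\label{weak2}
\end{align}
It is \emph{nontrivial} if $u\neq0$. Solutions of \eqref{SP} are defined in the same way, with $a=0$ and $D^{1,2}$ in place of $\D$.

Our aim is a simple proof of the main results of d'Avenia and Siciliano \cite[Theorems 1.1--1.3]{DS}, which we obtain in the following form.

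\begin{Th}[Small charges]\label{th:small}
Let $p\in(2,6)$. There is $q_*>0$, depending only on $p$ and $\omega$, such that \eqref{SBP} has a nontrivial radial solution with $u\geq0$ whenever $0<|q|<q_*$ and $a>0$.
\end{Th}

\begin{Th}[Arbitrary charges]\label{th:all}
Let $p\in(3,6)$. Then \eqref{SBP} has a nontrivial radial solution with $u\geq0$ for every $q\neq0$ and $a>0$.
\end{Th}

\begin{Th}[The Schr\"odinger-Poisson limit]\label{th:limit}
Fix $p$ and $q$ as in Theorem \ref{th:small} or \ref{th:all}. Let $(u^a,\phi^a)_{a>0}$ be the solutions constructed there, or any other family of nontrivial radial solutions of \eqref{SBP} with $u^a$ bounded in $H^1$. Then every sequence $a_n\to0$ has a subsequence along which
\[
u^{a_n}\to u^0\ \hbox{ in }H^1,\qquad \phi^{a_n}\to\phi^0\ \hbox{ in }D^{1,2},\qquad a_n\Delta\phi^{a_n}\to0\ \hbox{ in }L^2,
\]
where $(u^0,\phi^0)$ is a nontrivial radial solution of \eqref{SP}.
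\end{Th}

Subsequences are not mentioned in the statement of \cite[Theorem 1.3]{DS}, but they are extracted in its proof. They cannot be avoided for a general family, since $(-u,\phi)$ is a solution whenever $(u,\phi)$ is.

The solutions are critical points of an energy $\J$ with a quartic nonlocal term. There are two main difficulties. For $p<4$ the usual estimate does not bound Palais-Smale sequences, and for $a>0$ the nonlocal term is not homogeneous under dilations.

In \cite{DS} there are three mountain pass arguments. Small charges are treated with the truncation of \cite{JL} and a splitting lemma; as noted there, the latter is not needed for radial functions. The case $p\geq4$ is standard. The case $3<p<4$ relies on the monotonicity trick \cite{J} and on a Poho\v zaev identity, which in turn requires regularity theory. The recent work of Liu and Li \cite{LL} on a fractional analogue keeps this division, with an abstract theorem of Guida and Rolando in place of the monotonicity trick. It also states the limit result in the form used above. For $p\in(2,3]$ and small $q$, Siciliano and Silva \cite{SS} find two radial solutions by studying the maps $t\mapsto\J(tu)$ and proving the Palais-Smale condition. For $p\in(3,6)$, Chen, Li, R\u adulescu and Tang \cite{CLRT} find least energy solutions on a Nehari-Poho\v zaev manifold, following the method of Ruiz \cite{R} for \eqref{SP}. The limit of these solutions as $a\to0$ is studied in \cite{dPR}. We do not address multiplicity or least energy here.

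We use one argument for all cases. Given a scaling $S_t$ and a number $T>1$, we minimize
\[
M(u)=\max_{0\leq t\leq T}\J(S_tu)\qquad\hbox{over radial $u$ with }\|u\|_p=1.
\]
The normalization fixes the only negative term of $\J$, so $M\geq\J$ is coercive. As a supremum, $M$ inherits weak lower semicontinuity from $\J$. Hence a minimizer $u$ exists for all values of the parameters. If the maximum defining $M(u)$ is attained at a single point $\tau$, and $0<\tau<T$, a difference quotient shows that $S_\tau u$ is a critical point. Each existence theorem is thus reduced to a fact about a function of one variable. For small charges this function is a sum of three powers, and for $p>3$ it is strictly concave. Beyond elementary Hilbert space theory, the proofs need only the theorems of Sobolev and Rellich.

Several ingredients are borrowed. The elimination of $\phi$ goes back to Benci and Fortunato \cite{BF}, and radial compactness to Strauss \cite{St}. Minimizing a maximum along fibres is the idea of the Nehari method; see \cite{SW}, and \cite{FRS,Stan} for localized versions. The difference quotient is the one in Danskin's theorem \cite{Dan}, which Szulkin and Weth \cite{SW} use along rays. For $p>3$ the closest works are \cite{R,CLRT}. Our dilation is that of Ruiz with a different parameter, and the uniqueness of the maximum along it is known from the explicit fundamental solution (see \cite[Section 2]{dPR}). What we add is, first, the formulation on the $L^p$ sphere with a bounded fibre, which covers both theorems and requires no study of a Nehari-type manifold. Second, we derive the concavity from Dirichlet's principle, so that the fundamental solution is never used.

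Section \ref{sec:prelim} contains the variational setting and the minimization principle. Theorems \ref{th:small}, \ref{th:all} and \ref{th:limit} are proved in Sections \ref{sec:small}, \ref{sec:all} and \ref{sec:limit}.

\subsection*{Notations}
\begin{itemize}
\item Integrals and function spaces are over $\R^3$, and $\|\cdot\|_s$ is the norm of $L^s$.
\item On $H^1$ we use $\langle u,v\rangle=\int\nabla u\nabla v+\omega\int uv$ and the associated norm $\|\cdot\|$.
\item $H^1_r$ is the subspace of radial functions, and $\Sigma=\{u\in H^1_r:\|u\|_p=1\}$.
\item Weak closedness and weak lower semicontinuity are meant along sequences.
\item The constants $C$ and $C_0$ never depend on $a$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The electrostatic term}
By the H\"older and Sobolev inequalities, $|\int f\xi|\leq C\|f\|_{6/5}\|\xi\|_\D$. The Riesz theorem therefore gives a linear map $G:L^{6/5}\to\D$, bounded independently of $a$, with $\langle Gf,\xi\rangle_\D=4\pi\int f\xi$ for all $\xi\in\D$. For $u\in L^{12/5}$, the unique solution of \eqref{weak2} is $\phi_u:=G(u^2)$. Put
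\[
B(u):=\int\phi_uu^2=\frac1{4\pi}\|G(u^2)\|_\D^2 .
\]
The map $u\mapsto u^2$ is smooth from $L^{12/5}$ to $L^{6/5}$. Hence $B$ is of class $C^1$ on $L^{12/5}$, with $B'(u)[v]=4\int\phi_uuv$. Moreover, for some $C_0=C_0(\omega)>0$,
\begin{equation}\label{Bbound}
0\leq B(u)\leq C_0\|u\|^4\qquad\hbox{for all }u\in H^1.
\end{equation}
We also have Dirichlet's principle
\begin{equation}\label{Dir}
B(u)=\max_{\phi\in\D}\Big\{2\int\phi u^2-\frac1{4\pi}\|\phi\|_\D^2\Big\},
\end{equation}
because the expression in braces equals $B(u)-\frac1{4\pi}\|\phi-\phi_u\|_\D^2$.

\subsection{The energy on radial functions}
The functional
\[
\J(u):=\frac12\|u\|^2+\frac{q^2}4B(u)-\frac1p\|u\|_p^p
\]
is of class $C^1$ on $H^1$, and $\J'(u)=0$ means exactly that $(u,\phi_u)$ solves \eqref{SBP}.

By uniqueness, $\phi_{u\circ g}=\phi_u\circ g$ for $g\in O(3)$, so $\J$ is $O(3)$-invariant. Thus, if $u$ is radial, so are $\phi_u$ and the gradient of $\J$ at $u$. In particular, a critical point of $\J|_{H^1_r}$ is a critical point of $\J$.

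The embedding $H^1_r\subset L^s$ is compact for $2<s<6$ \cite{St}. Indeed, a radial function satisfies $r^2u(r)^2\leq2\int_r^\infty|uu'|\rho^2\,d\rho\leq C\|u\|^2$. Hence $\int_{|x|>r}|u|^s\leq Cr^{2-s}\|u\|^s$, while Rellich's theorem applies on $\{|x|<r\}$. Taking $s=p$ and $s=12/5$, we see that
\begin{equation}\label{lsc}
\hbox{$\Sigma$ is weakly closed and $\J$ is weakly lower semicontinuous in $H^1_r$.}
\end{equation}

\subsection{The minimization principle}
Let $\beta\in\{0,1/3\}$. Set $S_0u:=0$ and
\[
(S_tu)(x):=t^{1-\beta}u(t^\beta x)\qquad\hbox{for }t>0.
\]
Then $S_1$ is the identity, $S_sS_t=S_{st}$ and, with $\kappa:=p-(p+3)\beta>0$,
\begin{equation}\label{scal}
\|S_tu\|^2=t^{2-3\beta}\|\nabla u\|_2^2+t^{2-5\beta}\omega\|u\|_2^2,\qquad\|S_tu\|_p^p=t^\kappa\|u\|_p^p .
\end{equation}
So $S_t$ is a linear isomorphism of $H^1_r$ for $t>0$. The map $(t,u)\mapsto S_tu$ is continuous from $[0,\infty)\times H^1$ to $H^1$, since it is continuous in $t$ for $u\in C_c^\infty$ and the operators $S_t$ are uniformly bounded for bounded $t$.

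\begin{Prop}\label{prop}
Let $L>0$, $T>1$ and $R:=\sqrt{2L+1}$. Assume that
\begin{itemize}
\item[(a)] some $w\in\Sigma$ satisfies $\J(S_tw)\leq L$ for all $t\in[0,T]$;
\item[(b)] for every $u\in\Sigma$ with $\|u\|\leq R$, the maximum of $t\mapsto\J(S_tu)$ over $[0,T]$ is attained at exactly one point, and this point lies in $(0,T)$.
\end{itemize}
Then $\J$ has a nonzero, nonnegative, radial critical point of norm at most $TR$.
\end{Prop}

\begin{proof}
\textbf{Step 1: a minimizer.} Let $M(u):=\max_{0\leq t\leq T}\J(S_tu)$. By \eqref{lsc}, each $\J\circ S_t$ is weakly lower semicontinuous on $H^1_r$, and therefore so is $M$. The choice $t=1$ gives
\[
M(u)\geq\J(u)\geq\frac12\|u\|^2-\frac1p\qquad\hbox{for all }u\in\Sigma.
\]
Since $\Sigma$ is weakly closed, $M$ attains its minimum $c$ over $\Sigma$ at some $u$. As $M(|u|)=M(u)$, we may take $u\geq0$. By (a) we have $c\leq L$, so $\|u\|\leq R$. Let $\tau\in(0,T)$ be the maximum point given by (b). Then $S_\tau u$ is nonzero and nonnegative, and $\|S_\tau u\|\leq TR$ by \eqref{scal}.

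\textbf{Step 2: $S_\tau u$ is a critical point.} Fix $v\in H^1_r$. For small $\eps>0$ put $\lambda_\eps:=\|u+\eps v\|_p^{-p/\kappa}$. Then $S_{\lambda_\eps}(u+\eps v)\in\Sigma$, and $\lambda_\eps\to1$ as $\eps\to0$. Since $M\geq c$ on $\Sigma$, there is $t_\eps\in[0,\lambda_\eps T]$ such that
\[
\J\big(S_{t_\eps}(u+\eps v)\big)\geq c .
\]
Any limit point $t$ of $t_\eps$ as $\eps\to0$ lies in $[0,T]$ and satisfies $\J(S_tu)\geq c$, so it equals $\tau$. Thus $t_\eps\to\tau$. For small $\eps$ we then have $t_\eps<T$, and so $\J(S_{t_\eps}u)\leq c$. Subtracting the two inequalities and letting $\eps\to0$,
\[
0\leq\frac{\J\big(S_{t_\eps}(u+\eps v)\big)-\J(S_{t_\eps}u)}{\eps}
=\int_0^1\J'\big(S_{t_\eps}(u+\theta\eps v)\big)[S_{t_\eps}v]\,d\theta\longrightarrow\J'(S_\tau u)[S_\tau v].
\]
The same holds for $-v$, and $S_\tau$ maps $H^1_r$ onto itself. Hence $S_\tau u$ is a critical point of $\J|_{H^1_r}$, and therefore of $\J$.
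\end{proof}

\section{Existence for small charges and $2<p<6$}\label{sec:small}

Here we take $\beta=0$, that is, $S_tu=tu$.

\begin{proof}[Proof of Theorem \ref{th:small}]
Fix $w\in\Sigma$ and put
\[
L:=1+\max_{t\geq0}\Big(\frac{t^2}2\|w\|^2-\frac{t^p}p\Big),\qquad R:=\sqrt{2L+1}.
\]
The choice $t=1$ shows that $\|w\|\leq R$. Take $T>1$ with $T^2R^2/2+1<T^p/p$, and define $q_*>0$ by $q_*^2C_0T^4R^4=4$. These constants depend only on $p$ and $\omega$.

Let $|q|<q_*$, and let $u\in\Sigma$ with $\|u\|\leq R$. By \eqref{Bbound},
\[
f(t):=\J(tu)=\frac{t^2}2\|u\|^2+\frac{q^2t^4}4B(u)-\frac{t^p}p\leq\frac{t^2}2\|u\|^2+1-\frac{t^p}p\qquad\hbox{for }t\in[0,T].
\]
For $u=w$ this gives (a). It also gives $f(T)<0=f(0)$. Since $f>0$ for small $t>0$, all maximum points of $f$ on $[0,T]$ are interior. If there were two, Rolle's theorem would give $f'$ a third positive zero between them. However,
\[
f'(t)/t=\|u\|^2+q^2B(u)\,s-s^{(p-2)/2},\qquad s=t^2 .
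\]
As a function of $s$, this is strictly convex if $p<4$, strictly concave if $p>4$, and affine and not identically zero if $p=4$. So it has at most two positive zeros. This proves (b), and Proposition \ref{prop} gives the solution.
\end{proof}

\section{Existence for all charges and $3<p<6$}\label{sec:all}

Now we take $\beta=1/3$, that is, $S_tu=t^{2/3}u(t^{1/3}\cdot)$. Then $\kappa=(2p-3)/3$, and the assumption $p>3$ says precisely that $\kappa>1$.

\begin{Lem}\label{lem:concave}
For every $u\in H^1$, the function $t\mapsto B(S_tu)$ is concave on $[0,\infty)$.
\end{Lem}

\begin{proof}
By continuity it suffices to consider $t>0$. Write \eqref{Dir} for $S_tu$ and substitute $\phi=t^{-1/3}\psi(t^{1/3}\cdot)$, which is a bijection of $\D$. This gives
\[
B(S_tu)=\max_{\psi\in\D}\Big\{2\int\psi u^2-\frac1{4\pi}\,\frac{\|\nabla\psi\|_2^2}{t}-\frac{a^2}{4\pi}\,\frac{\|\Delta\psi\|_2^2}{t^{1/3}}\Big\}.
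\]
For $0<\gamma\leq1$ and $h\in L^2$, scalar or vector valued, the function
\[
(t,h)\mapsto\frac{\|h\|_2^2}{t^\gamma}=\sup_{g\in L^2}\Big(2\int h\cdot g-t^\gamma\|g\|_2^2\Big)
\]
is convex, being a supremum of convex functions. So the expression in braces is jointly concave in $(t,\psi)$, and its maximum over $\psi$ is concave in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Let $u\in\Sigma$. By \eqref{scal},
\[
\J(S_tu)=P(t)-\frac{t^\kappa}p,\qquad P(t):=\frac t2\|\nabla u\|_2^2+\frac{t^{1/3}}2\omega\|u\|_2^2+\frac{q^2}4B(S_tu).
\]
By Lemma \ref{lem:concave}, $P$ is concave, and $P(0)=0$. Since $\kappa>1$, the function $t\mapsto\J(S_tu)$ is strictly concave, vanishes at $0$ and is positive for small $t>0$.

Let $m(r):=r^2/2+q^2C_0r^4/4$. For $t\leq1$ we have $\|S_tu\|\leq\|u\|$, so $P(t)\leq m(\|u\|)$ by \eqref{Bbound}. For $t\geq1$ concavity gives $P(t)\leq tP(1)$. Hence
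\begin{equation}\label{upper}
\J(S_tu)\leq(1+t)\,m(\|u\|)-\frac{t^\kappa}p\qquad\hbox{for all }t\geq0,\ u\in\Sigma.
\end{equation}
Fix $w\in\Sigma$ and let $L$ be the maximum over $t\geq0$ of the right-hand side for $u=w$. Then (a) holds for every $T$. With $R=\sqrt{2L+1}$, take $T>1$ such that $(1+T)\,m(R)<T^\kappa/p$. If $u\in\Sigma$ and $\|u\|\leq R$, then $\J(S_Tu)<0$ by \eqref{upper}. So the maximum point in $[0,T]$, which is unique by strict concavity, is interior. This proves (b), and Proposition \ref{prop} gives the solution.
\end{proof}

\begin{Rem}
As in \cite{DS}, the solutions of both theorems satisfy $u>0$. Indeed $\|D^2\phi\|_2=\|\Delta\phi\|_2$ on $\D$, so $\D\subset W^{1,6}\subset L^\infty$. Thus $-\Delta u+(\omega+q^2\|\phi_u\|_\infty)u\geq0$ weakly, and the strong maximum principle applies.
\end{Rem}

\section{The limit $a\to0$ of radial solutions}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{th:limit}]
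In Sections \ref{sec:small} and \ref{sec:all} the numbers $T$ and $R$ do not depend on $a$, and the solutions found satisfy $\|u^a\|\leq TR$. So it suffices to treat a bounded family.

Write $(u_n,\phi_n)=(u^{a_n},\phi^{a_n})$. By \eqref{weak2} and \eqref{Bbound},
\begin{equation}\label{energy}
\|\nabla\phi_n\|_2^2+a_n^2\|\Delta\phi_n\|_2^2=4\pi\int\phi_nu_n^2\leq C .
\end{equation}
Along a subsequence, $u_n\rightharpoonup u^0$ in $H^1_r$ and $\phi_n\rightharpoonup\phi^0$ in $D^{1,2}$, with $\phi^0$ radial. Then $u_n\to u^0$ in $L^{12/5}\cap L^p$ and $\phi_n\rightharpoonup\phi^0$ in $L^6$.

For $\xi\in C_c^\infty$, \eqref{energy} gives $a_n^2\int\Delta\phi_n\Delta\xi=O(a_n)$. So \eqref{weak2} yields $\int\nabla\phi^0\nabla\xi=4\pi\int(u^0)^2\xi$, and by density this holds for all $\xi\in D^{1,2}$. Using \eqref{energy} and then $\xi=\phi^0$, we get
\begin{align*}
\|\nabla(\phi_n-\phi^0)\|_2^2+a_n^2\|\Delta\phi_n\|_2^2
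&=4\pi\int\phi_nu_n^2-2\int\nabla\phi_n\nabla\phi^0+\|\nabla\phi^0\|_2^2\\
&\longrightarrow4\pi\int\phi^0(u^0)^2-\|\nabla\phi^0\|_2^2=0 .
\end{align*}
Next, \eqref{weak1} with $v=u_n-u^0$ gives
\[
|\langle u_n,u_n-u^0\rangle|\leq q^2\|\phi_n\|_6\|u_n\|_{12/5}\|u_n-u^0\|_{12/5}+\|u_n\|_p^{p-1}\|u_n-u^0\|_p\longrightarrow0 .
\]
Hence $u_n\to u^0$ in $H^1$. We can now pass to the limit in \eqref{weak1}, so $(u^0,\phi^0)$ solves \eqref{SP}.

Finally, \eqref{weak1} with $v=u_n$ gives $\|u_n\|^2\leq\|u_n\|_p^p\leq C\|u_n\|^p$. Since $u_n\neq0$, the norms $\|u_n\|$ stay away from zero, and therefore $u^0\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} V. Benci, D. Fortunato, \emph{An eigenvalue problem for the Schr\"odinger-Maxwell equations}, Topol. Methods Nonlinear Anal. \textbf{11} (1998), 283--293.

\bibitem{Bopp} F. Bopp, \emph{Eine lineare Theorie des Elektrons}, Ann. Phys. \textbf{430} (1940), 345--384.

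\bibitem{CLRT} S. Chen, L. Li, V. D. R\u adulescu, X. Tang, \emph{Ground state solutions of the non-autonomous Schr\"odinger-Bopp-Podolsky system}, Anal. Math. Phys. \textbf{12} (2022), Paper No. 17.

\bibitem{Dan} J. M. Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{DS} P. d'Avenia, G. Siciliano, \emph{Nonlinear Schr\"odinger equation in the Bopp-Podolsky electrodynamics: solutions in the electrostatic case}, J. Differential Equations \textbf{267} (2019), 1025--1065; arXiv:1802.03380.

\bibitem{dPR} G. de Paula Ramos, \emph{Asymptotic profile of least energy solutions to the nonlinear Schr\"odinger-Bopp-Podolsky system}, arXiv:2407.19141.

\bibitem{FRS} G. M. Figueiredo, H. Ramos Quoirin, K. Silva, \emph{Ground states of elliptic problems over cones}, arXiv:2011.07615.

\bibitem{J} L. Jeanjean, \emph{On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 787--809.

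\bibitem{JL} L. Jeanjean, S. Le Coz, \emph{An existence and stability result for standing waves of nonlinear Schr\"odinger equations}, Adv. Differential Equations \textbf{11} (2006), 813--840.

\bibitem{LL} Q. Liu, L. Li, \emph{Nontrivial solutions for a doubly fractional Schr\"odinger-Bopp-Podolsky system in $\R^3$}, arXiv:2611.40476.

\bibitem{Pod} B. Podolsky, \emph{A generalized electrodynamics. Part I: Non-quantum}, Phys. Rev. \textbf{62} (1942), 68--71.

\bibitem{R} D. Ruiz, \emph{The Schr\"odinger-Poisson equation under the effect of a nonlinear local term}, J. Funct. Anal. \textbf{237} (2006), 655--674.

\bibitem{SS} G. Siciliano, K. Silva, \emph{The fibering method approach for a non-linear Schr\"odinger equation coupled with the electromagnetic field}, Publ. Mat. \textbf{64} (2020), 373--390; arXiv:1806.05260.

\bibitem{Stan} A. Stan, \emph{Localization of critical points in annular conical sets via the method of Nehari manifold}, arXiv:2503.12371.

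\bibitem{St} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{SW} A. Szulkin, T. Weth, \emph{The method of Nehari manifold}, in: Handbook of Nonconvex Analysis and Applications, International Press, Somerville, 2010, 597--632.

\end{thebibliography}

\end{document}
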